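\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\RRR}{\mathsf{R}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\eps}{\varepsilon}
\newcommand{\phat}{\widehat{p}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Special Lagrangian cones of odd genus]
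{Special Lagrangian cones with odd genus links by the continuity method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haskins and Kapouleas proved that for each odd $g$ infinitely many special
Lagrangian cones in $\C^3$ have as link a closed immersed surface of genus $g$.
We give a short self-contained proof, in which the initial surface carries no
parameters and the linear theory is a single a priori estimate.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A submanifold of a Calabi--Yau manifold is special Lagrangian if it is
calibrated by the real part of the holomorphic volume form \cite{HL}. These
submanifolds minimize volume, and they underlie the approach to mirror symmetry
proposed in \cite{SYZ}, where singular ones cannot be avoided. The simplest
singularities are modelled on special Lagrangian cones in $\C^n$; see
\cite{Joyce} for a survey. When $n=3$ the link of such a cone, that is its
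intersection with $\Sph^5$, is a special Legendrian surface, and one would like
to know which surfaces occur.

A link of genus zero is totally geodesic \cite{Yau,Haskins}. In genus one there
are many examples, obtained from ordinary differential equations
\cite{CU,Haskins} and from spectral curves \cite{CM}. The first links of higher
genus were found by Haskins and Kapouleas \cite{HK} by a gluing construction.
Recently Heller, Ouyang and Pedit \cite{HOP} used loop groups to construct
embedded links of genus $\frac12(k-1)(k-2)$ for all large $k$. Their result does
not cover every odd genus or give infinitely many links of a fixed genus, and as
far as we know the original proof of the following theorem has remained the only
one.

\begin{mtheorem}[Haskins--Kapouleas]\label{T:A}
Let $g\ge1$ be odd. There are infinitely many pairwise non-congruent special
Lagrangian cones in $\C^3$ whose link is a closed connected oriented immersed
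surface of genus $g$. The immersions are injective on an open dense set.
\end{mtheorem}

The links are immersed, exactly as in \cite[\S7]{HK}; embeddedness is claimed
neither there nor here. The last sentence of the theorem rules out multiple
covers, so $g$ really is the genus of the link. The purpose of this paper is to
give a simpler proof of Theorem \ref{T:A}. No result of \cite{HK} is used.

We now outline the argument. The geometric configuration is that of \cite{HK}.
There is a family of rotationally invariant special Legendrian cylinders
$X_\tau$ \cite{Haskins}, which for small $\tau$ look like chains of round
spheres joined by necks of radius about $\sqrt\tau$. For suitable $\tau$ the
chain closes up after $m$ necks, where $m$ is comparable to
$1/(\tau|\log\tau|)$. Attaching $g$ such chains to one round sphere as handles
gives a Legendrian immersion $Y$ of a surface of genus $g$. Its Lagrangian angle
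$\theta$ is $O(\tau)$ and vanishes on the handles. A small function $f$
determines a nearby Legendrian immersion $Y_f$ with angle $\theta_f$, and we
must solve $\theta_f=0$.

The linearized operator is $\Delta+6$. The difficulty is that, even after all
symmetries are imposed, each sphere of a handle contributes two small
eigenvalues. In \cite{HK} this is overcome by the method of \cite{K1,K2}. The
linear equation is solved, with fast decay along the handles, modulo an extended
substitute kernel whose dimension grows with $m$. That space is then prescribed
by dislocating the surface, which in turn requires constructing a new family of
twisted special Legendrian cylinders.

We avoid all of these steps by solving
\begin{equation}\label{E:path}
\theta_f=(1-\sigma)\,\theta,\qquad 0\le\sigma\le1,
\end{equation}
by continuity in $\sigma$. The point is that along this path the handles remain
\emph{exactly} special Legendrian. Two commuting Killing fields therefore give
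exact solutions of the linearized equation on the perturbed handles, and
$u=\partial f/\partial\sigma$ is a third. Green's identity then shows that each
of the two lowest Fourier modes of $u$ crosses all the necks with the same
slope, up to a small error. Summed over the $m$ necks the relative error is
$O(m\tau|\log\tau|^{1/2})$, which tends to zero. The other modes obey a maximum
principle, and on the central sphere the symmetries leave no kernel. Hence
$u=O(\tau)$, and the path reaches $\sigma=1$.

Several ingredients are borrowed. Besides the cylinders, the closing condition
and the symmetry group, we take from \cite[\S6]{HK} the use of Green's identity
as a linear version of the balancing formula \cite{KKS}. Treating low and high
modes separately on a Delaunay-type cylinder, and proving uniform estimates by
contradiction, are standard in gluing constructions; see for example \cite{MP}.
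What we add is the path \eqref{E:path} and the use of the exact solutions on the
\emph{perturbed} handles.

Section \ref{S:slg} fixes definitions. Section \ref{S:cyl} describes the
cylinders and Section \ref{S:init} the initial surfaces. Section \ref{S:linear}
proves the a priori estimate, and Section \ref{S:main} proves Theorem \ref{T:A}.
Appendix \ref{A:pert}, which depends only on Section \ref{S:slg}, defines $Y_f$
and computes its angle exactly.

\subsection*{Notation and conventions}
We fix an odd $g\ge1$ and $\beta\in(0,1)$. Positive constants $C$, and those
implicit in $O(\cdot)$, are independent of $\tau$ and $m$. We write $a\asymp b$
if $C^{-1}b\le a\le Cb$. The inner product on $\C^3$ is
$\langle z,z'\rangle=\Real\sum z_j\overline{z'_j}$, the standard basis is
$e_1,e_2,e_3$, and $\Sph^2=\Sph^5\cap\R^3$.

We use two facts from \cite{GT}. First, a uniformly elliptic second order
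operator $\mathcal P$ on $\Omega$ with coefficients bounded in $C^{0,\beta}$
satisfies
\begin{equation}\label{E:schauder}
\|u\|_{C^{2,\beta}(\Omega')}\le
C\bigl(\|\mathcal Pu\|_{C^{0,\beta}(\Omega)}+\|u\|_{L^2(\Omega)}\bigr)
\end{equation}
for $\Omega'\Subset\Omega$ \cite[Theorems 6.2 and 9.20]{GT}. Second, a $C^2$
solution of a smooth nonlinear second order equation which is elliptic at that
solution is smooth \cite[Lemma 17.16]{GT}.

\section{Special Lagrangian cones and special Legendrian surfaces}\label{S:slg}

An immersion $X$ of a surface into $\Sph^5$ is \emph{Legendrian} if
$\langle iX,dX\rangle=0$. We identify tangent vectors with their images under
$dX$. If $E_1,E_2$ is an orthonormal tangent frame, then $X,E_1,E_2$ is a
unitary basis of $\C^3$. For a positively oriented frame we define the
\emph{Lagrangian angle} $\theta$ by
\[
e^{i\theta}=\det(X,E_1,E_2).
\]
We call $X$ \emph{special Legendrian} if $\theta\equiv0$. This says exactly that
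the cone over $X$ is calibrated by $\Real(dz_1\wedge dz_2\wedge dz_3)$, that is,
special Lagrangian. In that case $X$ is minimal \cite{HL}.

If $\Real\det(X,E_1,E_2)$ never vanishes, we orient the surface by requiring it
to be positive, and we take $|\theta|<\pi/2$. With this convention $\theta$ is
unchanged when $X$ is composed with an element of $\mathrm O(3)$, and it changes
sign when $X$ is composed with
\[
\AAA(z):=-\bar z .
\]

Let $D_j$ be the Euclidean derivative along $E_j$ and $\nabla$ the induced
connection. The \emph{cubic form} $h_{jkl}=\langle D_jE_k,iE_l\rangle$ is a
symmetric tensor, trace-free when $X$ is minimal. Summing over repeated indices,
the Gauss formula reads
\begin{equation}\label{E:gauss}
D_jE_k=\nabla_jE_k+ih_{jkl}E_l-\delta_{jk}X .
\end{equation}

\section{The $\mathrm U(1)$-invariant cylinders}\label{S:cyl}

\subsection*{The immersions $X_\tau$}
For small $\tau\ge0$ let $\alpha$ be the small solution of
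$\sin\alpha\cos^2\alpha=\tau$, and let $w=(w_1,w_2)$ solve
\begin{equation}\label{E:w}
\dot w_1=\overline{w_2^2},\qquad \dot w_2=-\overline{w_1w_2},\qquad
w(0)=(-i\sin\alpha,\cos\alpha).
\end{equation}
For $(s,t)\in\Sph^1\times\R$, where $\Sph^1=\R/2\pi\Z$, put
\[
X_\tau(s,t)=(w_1(t),\,w_2(t)\cos s,\,w_2(t)\sin s),\qquad y=|w_2|^2 .
\]
This depends smoothly on $\tau$. For $\tau=0$ we have $w=(\tanh t,\sech t)$, so
$X_0$ parametrizes $\Sph^2\setminus\{\pm e_1\}$. (Our $\tau$ is twice that of
\cite{HK}.)

\begin{prop}\label{P:cyl}
For small $\tau>0$ the following hold.
\begin{enumerate}
\item[(i)] $X_\tau$ is special Legendrian with induced metric $y(ds^2+dt^2)$.
In the coordinates $(s,t)$ its cubic form is given by $h_{ttt}=-h_{sst}=\tau$
and $h_{sss}=h_{stt}=0$.
\item[(ii)] $w_1w_2^2=-\frac12\dot y-i\tau$, \ $\ddot y=4y-6y^2$, \ and \
$\dot y^2=4(y^2-y^3-\tau^2)$. In particular $|\dot y|\le2y$, and every
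derivative of $y$ is $O(y)$.
\item[(iii)] $y$ is even and periodic, of period $2p$ say. It decreases on
$[0,p]$ from $y_+=1+O(\tau^2)$ to $y_-=\tau+O(\tau^2)$. Moreover
$p=\frac12|\log\tau|+O(1)$, and with $t_j:=(2j-1)p$,
\begin{equation}\label{E:y}
y(t_j+t)\asymp\tau e^{2|t|}\asymp e^{-2(p-|t|)}\qquad\text{for }|t|\le p .
\end{equation}
\end{enumerate}
\end{prop}

We call the circles $\{t=t_j\}$ the \emph{necks}.

\begin{proof}
By \eqref{E:w}, $\bar w_1\dot w_1+\bar w_2\dot w_2=0$. Hence $|w|=1$ and
$X_\tau$ is Legendrian. Also by \eqref{E:w},
\begin{gather*}
|\dot w|^2=y,\qquad
\det(X_\tau,\partial_sX_\tau,\partial_tX_\tau)=w_2(w_2\dot w_1-w_1\dot w_2)=y,\\
\dot y=-2\Real(w_1w_2^2),\qquad \tfrac{d}{dt}(w_1w_2^2)=3y^2-2y .
\end{gather*}
Since $w_1w_2^2=-i\tau$ at $t=0$ and $|w_1w_2^2|^2=y^2(1-y)$, we obtain (ii) and
the first sentence of (i). Directly, $h_{sss}=h_{stt}=0$ and
$h_{sst}=\langle-w_2,i\dot w_2\rangle=-\tau$. Then $h_{ttt}=\tau$ because $h$ is
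trace-free.

The cubic $y^2-y^3-\tau^2$ has the simple roots $1+O(\tau^2)$ and
$\pm\tau+O(\tau^2)$, and $y(0)$ is the largest. So $y$ oscillates between the
two positive roots. On $[p,2p]$ we have $\dot y=2yq$, where
$q=(1-y-\tau^2/y^2)^{1/2}\le1$. Therefore, for $0\le t\le p$,
\[
0\le 2t-\log\frac{y(p+t)}{y_-}\le\int_{y_-}^{y_+}\Bigl(\frac1q-1\Bigr)\frac{dy}y .
\]
The integral is $O(1)$, since $q^2\asymp(y-y_-)/\tau$ on $[y_-,2y_-]$, \
$1/q-1\le C(y+\tau^2/y^2)$ on $[2y_-,\frac12]$, and $q^2\asymp y_+-y$ on
$[\frac12,y_+]$. Thus $y(p+t)\asymp\tau e^{2t}$. Taking $t=p$ gives
$\tau e^{2p}\asymp1$, and (iii) follows.
\end{proof}

\subsection*{The closing condition}

\begin{lemma}\label{L:close}
For each large integer $m\equiv3\pmod4$ there is $\tau>0$, tending to $0$ as
$m\to\infty$, such that
\begin{equation}\label{E:close}
m\tau p\asymp1\qquad\text{and}\qquad
X_\tau(s,2mp-t)=\AAA X_\tau(s+\pi,t).
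\end{equation}
\end{lemma}

\begin{proof}
Put $\phat=\int_0^{2p}\tau y^{-1}dt$. The substitution $x=\tau/y$ gives
\[
\phat=\int_{x_1}^{x_2}\frac{dx}{\sqrt{1-x^2-\tau/x}}
=\int_{x_1}^{x_2}\sqrt{\frac{x}{x+x_1+x_2}}\,\frac{dx}{\sqrt{(x-x_1)(x_2-x)}},
\]
where $x_1=\tau/y_+$ and $x_2=\tau/y_-$. Now set
$x=\frac12(x_1+x_2)(1-\lambda\cos\phi)$ with $\lambda=(x_2-x_1)/(x_2+x_1)$, so
that $1-\lambda\asymp\tau$. Then $\phat=I(\lambda)$, where
\[
I(\lambda)=\int_0^\pi\sqrt{\frac{1-\lambda\cos\phi}{3-\lambda\cos\phi}}\,d\phi,
\qquad
-I'(\lambda)=\int_0^\pi
\frac{\cos\phi\;d\phi}{(1-\lambda\cos\phi)^{1/2}(3-\lambda\cos\phi)^{3/2}} .
\]
The same substitution with $x_1=0$ and $x_2=1$ shows that
$I(1)=\int_0^1(1-x^2)^{-1/2}dx=\pi/2$. The integrand of $-I'$ is comparable to
$(1-\lambda+\phi^2)^{-1/2}$ for $\phi\le1$ and bounded for $\phi\ge1$. Hence
$-I'(\lambda)\asymp|\log(1-\lambda)|$ near $\lambda=1$, and
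\[
\phat-\pi/2\asymp\tau|\log\tau|\asymp\tau p .
\]
By continuity, for each large $m$ some small $\tau$ satisfies
$\phat=\frac\pi2(1+\frac1m)$, and then $m\tau p\asymp1$.

The derivative of $\arg w_2$ is $\Imag(\bar w_2\dot w_2)/y=-\tau/y$. So
$\arg w_2(mp)=-m\phat/2=-\pi(m+1)/4$, and $w_2(mp)$ is real. Since
$w_1w_2^2=-i\tau$ at $t=mp$, the number $w_1(mp)$ is imaginary. Thus $w(t)$ and
$(-\bar w_1,\bar w_2)(2mp-t)$ solve the system in \eqref{E:w} and agree at
$t=mp$. They therefore coincide, which is the required symmetry.
\end{proof}

From now on $m\equiv3\pmod 4$ is large and $\tau$ is given by Lemma
\ref{L:close}.

\section{Construction of the initial surfaces}\label{S:init}

\subsection*{The symmetries}
Let $\RRR$ be the real rotation through $2\pi/g$ in the first two coordinates,
and let $\SSS_2,\SSS_3$ change the signs of $z_2,z_3$ respectively. These
generate a finite group $\Gamma_0\subset\mathrm O(3)$. The group
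$\Gamma=\Gamma_0\times\{1,\AAA\}$ preserves $\Sph^2$, on which $\AAA$ is the
antipodal map. Because $g$ is odd, the orbit $V=\{\pm\RRR^je_1\}$ of $e_1$ has
$2g$ points, and the stabilizer of $e_1$ is generated by $\SSS_2$ and $\SSS_3$.

Write $D_c=\{x\in\Sph^2:x_1>0,\ x_2^2+x_3^2<c\}$. Fix $\delta\in(0,\frac14)$ so
that the $2g$ discs $\pm\RRR^jD_{2\delta}$ have disjoint closures, and put
\[
M_0=\Sph^2\setminus\Gamma D_\delta,\qquad
M_0'=\Sph^2\setminus\Gamma D_{\delta/100}.
\]

\subsection*{The surface $M$}
Define $a\in(0,p)$ by $y(a)=\delta$. It stays bounded as $\tau\to0$. Let
\[
H=\Sph^1\times[a,2mp-a],\qquad
\varpi(s,t)=(\sqrt{1-y},\,\sqrt y\cos s,\,\sqrt y\sin s).
\]
On $0<t<p$ the map $\varpi$ is a diffeomorphism onto an annulus in $\Sph^2$. We
form $M$ by attaching the $g$ \emph{handles} $\{j\}\times H$, $j\in\Z/g\Z$, to
$M_0$. To do so we identify the two end portions of the $j$th handle with annuli
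adjacent to $M_0$ by
\[
(j,s,t)\mapsto
\begin{cases}
\RRR^j\varpi(s,t),& t<p,\\
-\RRR^j\varpi(s+\pi,2mp-t),& t>2mp-p .
\end{cases}
\]
Then $M$ is a smooth closed connected surface of Euler characteristic $2-2g$.
Every compact subset of $\Sph^2\setminus V$ is a subset of $M$ once $m$ is
large. Since $|\dot y|\le2y$, the set $M_0'$ contains the points of the handles
within flat distance $2$ of their ends. We identify $H$ with $\{0\}\times H$.
The action of $\Gamma$ extends to $M$ by
\begin{align*}
\RRR(j,s,t)&=(j+1,s,t),& \SSS_2(j,s,t)&=(-j,\pi-s,t),\\
\SSS_3(j,s,t)&=(j,-s,t),& \AAA(j,s,t)&=(j,s+\pi,2mp-t).
\end{align*}

\begin{definition}\label{D:sym}
A function on $M$ is \emph{symmetric} if it is invariant under $\Gamma_0$ and
odd under $\AAA$. We mark spaces of symmetric functions by the subscript $\sym$.
For $u\in C^{2,\beta}_\sym(M)$ we put
\[
\|u\|=\|u\|_{C^{2,\beta}(M_0')}+\sup_H|u|+\|y^{-1}du\|_{C^{1,\beta}(H)},
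\]
using the round metric on $M_0'$ and the flat metric $ds^2+dt^2$ on $H$.
\end{definition}

For each fixed $m$ this norm is equivalent to the usual one.

\subsection*{The initial immersion}

\begin{lemma}\label{L:Y}
There is a $\Gamma$-equivariant Legendrian immersion $Y:M\to\Sph^5$ with the
following properties.
\begin{enumerate}
\item[(i)] $Y=X_\tau$ on $H$.
\item[(ii)] On each compact subset of $\Sph^2\setminus V$, $Y$ differs from the
inclusion by $O(\tau)$ in every $C^k$ norm.
\item[(iii)] $M$ is oriented by $Y$ as in Section \ref{S:slg}, and so has genus
$g$. The angle $\theta$ of $Y$ is symmetric, vanishes on the handles, and
satisfies $\|\theta\|_{C^{0,\beta}(M_0')}\le C\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $X_\tau\circ\varpi^{-1}$ has the form
\[
x\mapsto(e^{i\psi_1}x_1,\,e^{i\psi_2}x_2,\,e^{i\psi_2}x_3),
\]
where $\psi_1,\psi_2$ are functions of $y=x_2^2+x_3^2$. By smooth dependence on
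$\tau$ they are $O(\tau)$ in every $C^k$ norm on compact subsets of $0<y<1$. A
map of this form is Legendrian if and only if $(1-y)\psi_1'+y\psi_2'=0$.
Equivalently,
\[
\psi_1=F-yF',\qquad\psi_2=F+(1-y)F'
\]
for some function $F(y)$, namely $F=(1-y)\psi_1+y\psi_2$.

Multiply $F$ by a fixed cut-off function equal to $1$ near $y\le\delta$ and to
$0$ near $y\ge2\delta$. This gives a Legendrian immersion of
$D_{2\delta}\setminus D_\delta$ which equals $X_\tau\circ\varpi^{-1}$ near the
inner circle, equals the inclusion near the outer circle, and commutes with
$\SSS_2$ and $\SSS_3$. Extend it by equivariance, and by the inclusion outside
$\Gamma D_{2\delta}$, to define $Y$ on $M_0$. On the handles put
$Y(j,s,t)=\RRR^jX_\tau(s,t)$. By \eqref{E:close} the result is smooth and
equivariant, and (i) and (ii) hold. Finally, $\det(Y,E_1,E_2)$ equals $\pm1$ on
the handles and $\pm1+O(\tau)$ on $M_0$. Together with (ii) and equivariance
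this gives (iii).
\end{proof}

\section{The linearized equation}\label{S:linear}

\subsection*{The linearized operator}
We put
\[
\Ucal=\{f\in C^{2,\beta}_\sym(M):\|f\|<\tau p^{1/4}\},\qquad \eps=\tau p^{1/2}.
\]
The radius of $\Ucal$ is much larger than $\tau$ and smaller than $\eps$, and by
\eqref{E:close}
\begin{equation}\label{E:meps}
m\eps\asymp p^{-1/2}\to0\qquad\text{as }m\to\infty .
\end{equation}

We apply Proposition \ref{P:graph} to $Y$ and $f\in\Ucal$, with the scale $r=1$
on $M_0'$ and $r=\sqrt y$ on the handles. On $H$ we use the frame
$y^{-1/2}\partial_s,\ y^{-1/2}\partial_t$. The Christoffel symbols are constant
multiples of $\dot y/y$, so by Proposition \ref{P:cyl} the quantities
\eqref{E:xieta} satisfy
\begin{equation}\label{E:bounds}
\|\xi(f)\|_{C^{0,\beta}(H)}\le C\|f\|,\qquad
\|\eta\|_{C^{0,\beta}(H)}\le C,\qquad |\eta|\le C\tau/y .
\end{equation}
The first two bounds also hold on $M_0'$, by Lemma \ref{L:Y}(ii). So the
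Legendrian immersion $Y_f$ is defined. It is equivariant by
\eqref{E:natural}, and hence its angle $\theta_f$ is symmetric. By
\eqref{E:angle}, $f\mapsto\theta_f$ is a smooth map from $\Ucal$ to
$C^{0,\beta}_\sym(M)$. We denote its derivative at $f$ by $\Lcal_f$.

\begin{lemma}\label{L:op}
The following hold as $m\to\infty$, uniformly for $f\in\Ucal$.
\begin{enumerate}
\item[(i)] On compact subsets of $\Sph^2\setminus V$ the coefficients of
$\Lcal_f$ converge in $C^{0,\beta}$ to those of $\Delta_{\Sph^2}+6$.
\item[(ii)] On $H$ we have $y\Lcal_f=L+P$, where
\[
L=\partial_s^2+\partial_t^2+6y
\]
and $P$ is a second order operator with no term of order zero. The coefficients
of $P$ tend to $0$ in $C^{0,\beta}(H)$, and $|Pu|\le C\tau\eps\|u\|$ for
$u\in C^{2,\beta}_\sym(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{P:graph},
\[
\Lcal_fu=(\Delta_Y+6)u+B\cdot\xi(u),\qquad
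B=\partial_\xi G(\xi(f),\eta,r)-\partial_\xi G(0,\eta,r).
\]
Here $\|B\|_{C^{0,\beta}}\le C\|f\|$. With Lemma \ref{L:Y}(ii) this gives
everything except the last inequality. For that we use \eqref{E:G} and
\eqref{E:bounds}:
\[
|Pu|=y\,|B\cdot\xi(u)|\le Cy\,\|f\|\,(\|f\|+\tau/y)\,\|u\|
\le C\tau^2p^{1/2}\|u\| .\qedhere
\]
\end{proof}

\subsection*{The fluxes through the necks}
In this subsection and the next we assume that
\begin{equation}\label{E:assume}
\begin{gathered}
f\in\Ucal\text{ is smooth},\qquad u\in C^{2,\beta}_\sym(M),\qquad\|u\|\le1,\\
\theta_f=0\quad\text{and}\quad\Lcal_fu=0\quad\text{on }H .
\end{gathered}
\end{equation}
On $H$ the function $u$ is even and $\pi$-periodic in $s$, so
\[
u=u_0(t)+u_2(t)\cos2s+u^\perp,
\]
where $u^\perp$ contains only the modes $\cos ks$ with $k\ge4$. The next lemma
is the key step.

\begin{lemma}\label{L:flux}
Assuming \eqref{E:assume}, there are numbers $b_0,b_2$ such that
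\[
|\dot u_k(t_j)-b_k|\le C\tau\eps\qquad\text{for }k=0,2\text{ and }j=1,\dots,m .
\]
\end{lemma}

\begin{proof}
On $\Sph^5$ let $K_0=|z_2|^2+|z_3|^2-\frac23$ and $K_2=|z_2|^2-|z_3|^2$. On $H$
let $\kappa_k=K_k\circ Y$ and $\kappa_k^f=K_k\circ Y_f$, so that
\[
\kappa_0=y-\tfrac23,\qquad\kappa_2=y\cos2s .
\]
Since $\theta_f=0$ on $H$, Corollary \ref{C:jacobi} shows that $u$, $\kappa_0^f$
and $\kappa_2^f$ all lie in the kernel of $\Delta_{Y_f}+6$ there.

On a circle $\{t=\text{const}\}$ define
\[
W_f(\phi,\psi)=\oint(\phi\,\partial_\nu\psi-\psi\,\partial_\nu\phi),\qquad
W(\phi,\psi)=\int_0^{2\pi}(\phi\,\partial_t\psi-\psi\,\partial_t\phi)\,ds,
\]
where the first integral uses the length element and the unit conormal $\nu$ of
the metric induced by $Y_f$, with $\nu$ pointing towards increasing $t$. By
Green's identity, $W_f(\kappa_k^f,u)$ and $W_f(\kappa_k^f,\kappa_0^f)$ do not
depend on the circle. The reflection $t\mapsto2mp-t$ is $\AAA\SSS_2\SSS_3$, so
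it is an isometry of this metric which preserves $\kappa_0^f$ and $\kappa_2^f$.
Their conormal derivatives therefore vanish on $\{t=mp\}$, and
\begin{equation}\label{E:commute}
W_f(\kappa_k^f,\kappa_0^f)=0 .
\end{equation}

Now fix a neck, where $y\asymp\tau$. Write $|\phi|_1$ for the maximum over it of
$|\phi|+|\partial_s\phi|+|\partial_t\phi|$. By \eqref{E:close:graph}, the metric
induced by $Y_f$ is $y(ds^2+dt^2+O(\eps))$, so conformal invariance gives
\[
|W_f(\phi,\psi)-W(\phi,\psi)|\le C\eps\,|\phi|_1|\psi|_1 .
\]
The last two components of $Y$ are $O(\sqrt\tau)$ in the norm $|\cdot|_1$. By
\eqref{E:close:graph} the vector field $v$ in the formula \eqref{E:graph} for
$Y_f$ has $|v|_1\le C\eps\sqrt\tau$, and the factor $e^{2if}$ does not affect
$K_k$. Hence, with $n_0=1$ and $n_2=\tau$,
\[
|\kappa_k^f-\kappa_k|_1\le C\tau\eps,\qquad
|\kappa_k|_1+|\kappa_k^f|_1\le Cn_k .
\]

On the neck $\kappa_0^f$ is close to $-\frac23$, so there is a constant $c=O(1)$
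for which $\tilde u=u-c\kappa_0^f$ vanishes at some point of it. Both $du$ and
$d\kappa_0^f$ are $O(\tau)$ there, so $|\tilde u|_1\le C\tau$. Using
\eqref{E:commute}, then the estimates above, and finally
$W(\kappa_k,\kappa_0)=0$, we obtain
\[
W_f(\kappa_k^f,u)=W_f(\kappa_k^f,\tilde u)
=W(\kappa_k,\tilde u)+O(n_k\tau\eps)=W(\kappa_k,u)+O(n_k\tau\eps).
\]
The left side is the same for all necks. Since $\dot y(t_j)=0$,
\[
W(\kappa_0,u)=2\pi(y_--\tfrac23)\,\dot u_0(t_j),\qquad
W(\kappa_2,u)=\pi y_-\,\dot u_2(t_j).
\]
The coefficient of $\dot u_k(t_j)$ is independent of $j$ and its absolute value
is comparable to $n_k$. Dividing by it proves the lemma.
\end{proof}

\subsection*{The linearized equation on the handles}
On the mode $\cos ks$ the operator $L$ acts as
\[
L_k=\frac{d^2}{dt^2}+6y-k^2 .
\]
By Proposition \ref{P:cyl}(ii), $L_0(y-\frac23)=0$ and $L_2y=0$. We write
$\kappa$ for $y-\frac23$ when $k=0$, and for $y$ when $k=2$.

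\begin{lemma}\label{L:ode}
Let $k\in\{0,2\}$, and translate $t$ so that a neck lies at $t=0$.
\begin{enumerate}
\item[(i)] If $L_k\zeta=E$ on $[-p,p]$ and $\zeta(0)=0$, then
\[
|\zeta|+|\dot\zeta|\le C\tau^{-1}\bigl(|\dot\zeta(0)|+\sup|E|\bigr)\,y .
\]
\item[(ii)] The solution of $L_k\omega=0$ with $\omega(0)=0$ and
$\dot\omega(0)=1$ is odd, and $|\omega(p)|\ge p/C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $y$ is even, $\omega$ is odd and it suffices to treat $t\ge0$.

(i) Let $S(t)=t$ if $k=0$, and $S(t)=\frac12\sinh2t$ if $k=2$. Both $S$ and
$\dot S$ lie between $0$ and $e^{2t}$. We have
\[
\zeta(t)=\dot\zeta(0)S(t)+\int_0^tS(t-t')\,(E-6y\zeta)(t')\,dt',
\]
and the same formula with $\dot S$ in place of $S$ gives $\dot\zeta$. So
$Z=e^{-2t}(|\zeta|+|\dot\zeta|)$ satisfies
$Z(t)\le2|\dot\zeta(0)|+\sup|E|+12\int_0^tyZ$. By \eqref{E:y},
$\int_0^py\le C$ and $e^{2t}\le Cy/\tau$. Gronwall's inequality now gives (i).

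(ii) For $k=2$ we have $\omega(t)=y_-\,y(t)\int_0^ty^{-2}$, so
$\omega(p)\ge1/(C\tau)\ge p/C$. For $k=0$ let
$\zeta=\omega-p\kappa/\kappa(0)$. Then
\[
\zeta(t)=t-p-6\int_0^t(t-t')\,(y\zeta)(t')\,dt' .
\]
So $Z=|\zeta|/(1+p-t)$ satisfies
$Z(t)\le1+6\int_0^t(1+p-t')^2\,(yZ)(t')\,dt'$ on $[0,p]$. By \eqref{E:y},
$\int_0^p(1+p-t)^2y\,dt\le C$, and Gronwall's inequality gives
$|\zeta(p)|\le C$. Thus $\omega(p)=p\kappa(p)/\kappa(0)+O(1)$, and
$\kappa(p)/\kappa(0)\to-\frac12$ as $\tau\to0$.
\end{proof}

\begin{lemma}\label{L:handle}
Assume \eqref{E:assume} and let $\mu=m\eps+\max_{\partial H}(|u|+|du|)$. Then
for $a\le t\le2mp-a$,
\[
|u_0|\le C\mu,\qquad
|\dot u_0|+|u_2|+\|u^\perp(\cdot,t)\|_{L^2(\Sph^1)}\le C\mu y .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{L:op}(ii), $|Lu|=|Pu|\le C\tau\eps$ on $H$.

\emph{The high modes.} Put $\phi=u^\perp/y$. Since $\ddot y=4y-6y^2$,
\[
\phi_{tt}+2(\dot y/y)\phi_t+\phi_{ss}+4\phi=y^{-1}(Lu)^\perp,
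\]
and the right side is $O(\eps)$ in $L^2(\Sph^1)$ because $y\ge\tau/C$. Let
$N(t)=\int\phi^2ds$. As $\int\phi_s^2\,ds\ge16N$, we get
\[
\tfrac12\ddot N+(\dot y/y)\dot N\ge12N-C\eps\sqrt N .
\]
Hence $\sqrt N\le C\eps$ at an interior maximum of $N$. At the two ends
$y=\delta$, so $\sqrt N\le C\mu$ there. Thus $\sqrt N\le C\mu$ everywhere.

\emph{The low modes.} Fix $k\in\{0,2\}$. Extend $u_k$ to a $C^1$ function on
$[0,2mp]$ by solving $L_ku_k=0$ on the two added intervals. These have bounded
length, so
\begin{equation}\label{E:ends}
|u_k(0)|+|u_k(2mp)|\le C\mu .
\end{equation}
For $j=1,\dots,m$ write, on the interval $[t_j-p,t_j+p]=[2(j-1)p,2jp]$,
\begin{equation}\label{E:cell}
u_k(t)=c_j\kappa(t)+b_k\,\omega(t-t_j)+\zeta_j(t),
\end{equation}
where the constant $c_j$ is chosen so that $\zeta_j(t_j)=0$. Then
$|L_k\zeta_j|\le C\tau\eps$, and $|\dot\zeta_j(t_j)|\le C\tau\eps$ by Lemma
\ref{L:flux}. So $|\zeta_j|+|\dot\zeta_j|\le C\eps y$ by Lemma \ref{L:ode}(i).
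Since $\kappa$ takes the same value at the two ends of the interval and $\omega$
is odd,
\[
u_k(2jp)-u_k(2(j-1)p)=2b_k\,\omega(p)+O(\eps).
\]
Summing over all $j$ and using \eqref{E:ends} gives $m|b_k\omega(p)|\le C\mu$.
The partial sums then give $|u_k(2jp)|\le C\mu$ for every $j$. By Lemma
\ref{L:ode}(ii) and \eqref{E:close},
\[
|b_k|\le\frac{C\mu}{mp}\le C\mu\tau .
\]
By Lemma \ref{L:ode}(i), the second term in \eqref{E:cell} and its derivative
are therefore $O(\mu y)$. Evaluating \eqref{E:cell} at $t=2jp$, where
$\kappa\ge\frac14$, shows that $|c_j|\le C\mu$. As $|\dot\kappa|\le2y$, and
$\kappa=y$ when $k=2$, the estimates for $u_0$, $\dot u_0$ and $u_2$ follow from
\eqref{E:cell}.
\end{proof}

\subsection*{The global estimate}

\begin{prop}\label{P:estimate}
There is a constant $C$ such that the following holds for all large $m$. If
$f\in\Ucal$ is smooth, $u\in C^{2,\beta}_\sym(M)$, and both $\theta_f$ and
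$\Lcal_fu$ vanish on $H$, then
\[
\|u\|\le C\,\|\Lcal_fu\|_{C^{0,\beta}(M_0')} .
\]
\end{prop}

\begin{proof}
If not, then along some sequence $m\to\infty$ there are such $f$ and $u$ with
$\|u\|=1$ and $\|\Lcal_fu\|_{C^{0,\beta}(M_0')}\to0$.

A subsequence of the $u$ converges in $C^2$ on compact subsets of
$\Sph^2\setminus V$. The limit is bounded, is odd under the antipodal map, and
by Lemma \ref{L:op}(i) lies in the kernel of $\Delta_{\Sph^2}+6$. Isolated
singularities of bounded solutions are removable in dimension two, so the limit
is a spherical harmonic of degree two. These are even, so the limit is zero. By
\eqref{E:schauder}, $\|u\|_{C^{2,\beta}(M_0')}\to0$. Together with
\eqref{E:meps}, this shows that the number $\mu$ of Lemma \ref{L:handle} tends
to $0$.

Let $a+2\le t_*\le2mp-a-2$, and consider $\hat u=u-u_0(t_*)$ on the band
$|t-t_*|\le2$, where $y\asymp y(t_*)$. By Lemma \ref{L:handle}, the $L^2$ norm
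of $\hat u$ on the band is at most $C\mu y(t_*)$. By Lemma \ref{L:op}(ii),
\[
(L+P)\hat u=-6u_0(t_*)\,y,
\]
and the $C^{0,\beta}$ norm of the right side is also at most $C\mu y(t_*)$. So
\eqref{E:schauder} bounds the $C^{2,\beta}$ norm of $\hat u$ on $|t-t_*|\le1$ by
$C\mu y(t_*)$. These smaller bands and $M_0'$ cover $H$ with uniform overlaps,
and $|u_0(t_*)|\le C\mu$. Hence $\|u\|\to0$, a contradiction.
\end{proof}

\section{The main results}\label{S:main}

\subsection*{Correcting the initial immersion}

\begin{theorem}\label{T:main}
For every sufficiently large $m\equiv3\pmod4$ there is a smooth symmetric
function $f$ with $\|f\|\le C\tau$ such that $Y_f:M\to\Sph^5$ is a
$\Gamma$-equivariant special Legendrian immersion.
\end{theorem}

\begin{proof}
Suppose that $f\in\Ucal$ solves \eqref{E:path} for some $\sigma$. The equation
is elliptic at $f$ by Lemma \ref{L:op}, so $f$ is smooth. Also $\theta_f=0$ on
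$H$, because $\theta=0$ there. By Corollary \ref{C:jacobi}(ii), $\Lcal_f$
differs by a first order operator from $\Delta_{Y_f}-1$. The latter is an
isomorphism from $C^{2,\beta}_\sym(M)$ to $C^{0,\beta}_\sym(M)$, as $\Gamma$
acts by isometries. So $\Lcal_f$ is Fredholm of index zero between these spaces.
By Proposition \ref{P:estimate} it is injective, hence an isomorphism. By the
same proposition and Lemma \ref{L:Y}(iii),
\[
\|\Lcal_f^{-1}\theta\|\le C_0\tau
\]
with $C_0$ independent of $m$, $f$ and $\sigma$. We take $m$ so large that
$C_0<p^{1/4}$.

The implicit function theorem now gives a $C^1$ path $f_\sigma$ of solutions of
\eqref{E:path} in $\Ucal$, with $f_0=0$ and
$\partial_\sigma f_\sigma=-\Lcal_{f_\sigma}^{-1}\theta$. Suppose it is defined
on $[0,\sigma_*)$ with $\sigma_*\le1$. It is Lipschitz with constant $C_0\tau$,
so it has a limit at $\sigma_*$ of norm at most $C_0\tau$. This limit lies in
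$\Ucal$ and solves \eqref{E:path}, so the implicit function theorem continues
the path beyond $\sigma_*$. The path therefore reaches $\sigma=1$, and we take
$f=f_1$.
\end{proof}

\subsection*{The genus and the number of the cones}

\begin{proof}[Proof of Theorem \ref{T:A}]
Let $X=Y_f$ be given by Theorem \ref{T:main}. The cone over $X$ is special
Lagrangian.

We first factor out a possible covering; this is the unbranched case of the
factorization in \cite{GOR}. Write $x\sim x'$ if $X$ embeds neighborhoods of $x$
and $x'$ with the same image. Since $X$ is minimal, each local sheet of its
image is a real analytic graph over its tangent plane. Two such graphs over one
disc which agree on an open set coincide. So the relation $\sim$ is a closed
subset of $M\times M$, and its projection to $M$ is a local homeomorphism, hence
a finite covering. Consequently $M\to M'=M/{\sim}$ is a covering of closed
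surfaces, of some degree $n$. The map $X$ descends to a special Legendrian
immersion $X'$ of $M'$, which orients $M'$ as in Section \ref{S:slg}. Locally
there are finitely many sheets of $X'$, and no two share an open set. So $X'$ is
injective on an open dense set, whose image meets no other sheet.

If $g=1$ then $M'$ is a torus. Let $g\ge3$. Then $M'$ has even negative Euler
characteristic, so $n\le g-1$. The equivalence class of $e_3\in M_0$ has $n$
elements and is invariant under $\RRR$. It does not contain $-e_3$, because
$X(\pm e_3)$ is close to $\pm e_3$. The cyclic group generated by $\RRR$ has
order $g$ and acts freely on $M\setminus\{\pm e_3\}$. Hence
$n\equiv1\pmod g$, and so $n=1$. In both cases $M'$ has genus $g$.

Finally we distinguish the cones. Since $\dot y(t_1)=0$, the vector
$\partial_sY$ at $(0,t_1)$ is orthogonal to the tangent plane of $Y$ at
$(\pi/2,t_1)$. By \eqref{E:close:graph}, the tangent plane of $X$ therefore
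turns through nearly a right angle along an arc of length $O(\sqrt\tau)$. So the
supremum of the norm of the second fundamental form of $X$ is at least
$\tau^{-1/2}/C$. This supremum is finite, and it is a congruence invariant of
the cone, since it can be computed on the dense part where the link is an
embedded surface. As $\tau\to0$ when $m\to\infty$, infinitely many of the cones
are pairwise non-congruent.
\end{proof}

\appendix

\section{Perturbation of Legendrian immersions}\label{A:pert}

We use an explicit version of the standard neighborhood of a Legendrian surface.
Let $X$ be a smooth Legendrian immersion with angle $\theta$ and cubic form $h$.
Given a $C^2$ function $f$, we look for a tangent vector field $v=v_jE_j$ with
\begin{equation}\label{E:v}
v_j-\tfrac12h_{jkl}v_kv_l=(1+|v|^2)\nabla_jf,\qquad|v|\le2|\nabla f|,
\end{equation}
and we define
\begin{equation}\label{E:graph}
X_f=e^{2if}\,\frac{X+iv}{\sqrt{1+|v|^2}} .
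\end{equation}
At a given point, and for a scale $r\in(0,1]$, we denote by
\begin{equation}\label{E:xieta}
\xi=\xi(f)=(r^{-1}\nabla f,\ \nabla^2f),\qquad\eta=(rh,\ r^2\nabla h)
\end{equation}
the components of these tensors in an orthonormal frame.

\begin{prop}\label{P:graph}
Given $\Lambda>0$, there are $c,C>0$ and a smooth function $G(\xi,\eta,r)$,
defined for $|\xi|\le c$, $|\eta|\le\Lambda$ and $0\le r\le1$, with the
following properties. Suppose that at each point $|\xi|<c$ and $|\eta|<\Lambda$
for some scale $r$. Then \eqref{E:v} has a unique solution, $X_f$ is a
Legendrian immersion, and its angle is
\begin{equation}\label{E:angle}
\theta_f=\theta+6f+G(\xi,\eta,r).
\end{equation}
Regarding $v$ as a $\C^3$-valued map, and using the metric induced by $X$,
\begin{equation}\label{E:close:graph}
|v|\le Cr|\xi|,\qquad|dv|+|dX_f-e^{2if}dX|\le C|\xi| .
\end{equation}
Moreover $G=\Delta f+O(|\xi|^2)$, and
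\begin{equation}\label{E:G}
|\partial_\xi G(\xi,\eta,r)-\partial_\xi G(0,\eta,r)|\le C|\xi|(|\xi|+|\eta|).
\end{equation}
\end{prop}

\begin{proof}
Write $\xi=(\xi_1,\xi_2)$, $\eta=(\eta_1,\eta_2)$ and $v=rU$, keeping $r$
constant near the point considered. Then \eqref{E:v} becomes
\[
U=\tfrac12\eta_1(U,U,\cdot)+(1+r^2|U|^2)\,\xi_1,\qquad|U|\le2|\xi_1| .
\]
For small $c$ the right side is a contraction of this ball. So there is a unique
solution $U(\xi_1,\eta_1,r)=\xi_1+O(|\xi_1|^2)$, which is smooth in its
arguments and odd in $(\xi_1,\eta_1)$. By the chain rule,
\[
\nabla v=\partial_{\xi_1}U\cdot\xi_2+\partial_{\eta_1}U\cdot\eta_2
=\xi_2+O(|\xi|^2),
\]
and this is a smooth function of $(\xi,\eta,r)$ which is odd in $(\xi,\eta)$.

Let $Z=X+iv$, so that $|Z|^2=1+|v|^2$. By \eqref{E:gauss},
\begin{equation}\label{E:DZ}
D_jZ=-iv_jX+(\delta_{jk}+i\nabla_jv_k-h_{jkl}v_l)E_k .
\end{equation}
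The estimates \eqref{E:close:graph} follow, and they show that $X_f$ is an
immersion. Also
\[
\langle iX_f,D_jX_f\rangle=2\nabla_jf+|Z|^{-2}\langle iZ,D_jZ\rangle
=2\nabla_jf+|Z|^{-2}(-2v_j+h_{jkl}v_kv_l),
\]
which vanishes by \eqref{E:v}. So $X_f$ is Legendrian.

Next, $\det(X_f,D_1X_f,D_2X_f)=e^{6if}|Z|^{-3}\det(Z,D_1Z,D_2Z)$. Adding $iv_jZ$
to $D_jZ$ removes its component along $X$, so by \eqref{E:DZ}
\[
\det(Z,D_1Z,D_2Z)=e^{i\theta}
\det\bigl(\delta_{jk}+i\nabla_jv_k-h_{jkl}v_l-v_jv_k\bigr).
\]
This is \eqref{E:angle}, with
\[
G=\arg\det\bigl(I+i\nabla v-\eta_1(U,\cdot,\cdot)-r^2U\otimes U\bigr).
\]
To first order in $\xi$ this equals $\tr\xi_2=\Delta f$. Replacing $(\xi,\eta)$
by $(-\xi,-\eta)$ conjugates the matrix, so $G$ is odd in $(\xi,\eta)$. Hence
$\partial_\xi^2G$ vanishes at $\xi=0$, $\eta=0$. So
$|\partial_\xi^2G|\le C(|\xi|+|\eta|)$, and integrating in $\xi$ gives
\eqref{E:G}.
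\end{proof}

The construction does not depend on $r$ or on the parametrization. Composing $X$
with $\gamma\in\mathrm O(3)$ preserves $h$, and composing it with $\AAA$ changes
the sign of $h$. So uniqueness in \eqref{E:v} gives
\begin{equation}\label{E:natural}
(\gamma X)_f=\gamma X_f,\qquad(\AAA X)_{-f}=\AAA X_f .
\end{equation}
We end with the well-known first variation formula for the angle.

\begin{lemma}\label{L:variation}
Let $\dot X$ be the velocity at $X$ of a smooth family of Legendrian immersions,
and let $2u=\langle iX,\dot X\rangle$. Then the first variation of the angle is
$(\Delta+6)u+d\theta(T)$, where $T$ is the tangential part of $\dot X$.
\end{lemma}

\begin{proof}
Varying $\langle iX,dX\rangle=0$ gives $\langle\dot X,iE_j\rangle=\nabla_ju$.
Hence $\dot X=(2iuX+i\nabla u)+T$. The angle is
$\arg\det(X,\partial_1X,\partial_2X)$ in oriented coordinates, so its first
variation depends only on $\dot X$, and linearly. The first summand is the
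velocity of $\lambda\mapsto X_{\lambda u}$ at $\lambda=0$, and contributes
$(\Delta+6)u$ by Proposition \ref{P:graph}. The second is the velocity of a
reparametrization, and contributes $d\theta(T)$.
\end{proof}

\begin{corollary}\label{C:jacobi}
\begin{enumerate}
\item[(i)] If $X$ is special Legendrian and $a_1,a_2,a_3$ are real with sum
zero, then the restriction of $\sum a_j|z_j|^2$ to $X$ lies in the kernel of
$\Delta_X+6$.
\item[(ii)] At a smooth $f$ as in Proposition \ref{P:graph}, the derivative of
$f\mapsto\theta_f$ is $\Delta_{X_f}+6$ plus a first order operator which
vanishes wherever $d\theta_f=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply the lemma to the family
$\operatorname{diag}(e^{i\lambda a_j})X$, along which the angle stays zero.

For (ii), apply it to $\lambda\mapsto X_{f+\lambda u}$ with $u$ smooth. Let
$\dot v$ be the variation of $v$. By \eqref{E:v} it depends only on $du$, so the
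velocity $\dot X_f$ depends only on $u$ and $du$. Since $\dot v$ is tangent to
$X$, we have $\langle iZ,i\dot v\rangle=\langle X+iv,\dot v\rangle=0$. Hence
$\langle iX_f,\dot X_f\rangle=2u$ by \eqref{E:graph}, and the lemma gives the
claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CM} E.~Carberry and I.~McIntosh,
\emph{Minimal Lagrangian 2-tori in $\mathbb{CP}^2$ come in real families of
every dimension}, J. London Math. Soc. (2) \textbf{69} (2004), 531--544.

\bibitem{CU} I.~Castro and F.~Urbano,
\emph{New examples of minimal Lagrangian tori in the complex projective plane},
Manuscripta Math. \textbf{85} (1994), 265--281.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger,
\emph{Elliptic partial differential equations of second order}, 2nd ed.,
Springer, Berlin, 1983.

\bibitem{GOR} R.~Gulliver, R.~Osserman and H.~L.~Royden,
\emph{A theory of branched immersions of surfaces},
Amer. J. Math. \textbf{95} (1973), 750--812.

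\bibitem{HL} R.~Harvey and H.~B.~Lawson,
\emph{Calibrated geometries}, Acta Math. \textbf{148} (1982), 47--157.

\bibitem{Haskins} M.~Haskins,
\emph{Special Lagrangian cones}, Amer. J. Math. \textbf{126} (2004), 845--871.

\bibitem{HK} M.~Haskins and N.~Kapouleas,
\emph{Special Lagrangian cones with higher genus links},
Invent. Math. \textbf{167} (2007), 223--294; arXiv:math/0512178.

\bibitem{HOP} S.~Heller, C.~Ouyang and F.~Pedit,
\emph{Embedded special Legendrian surfaces in $\Sph^5$},
arXiv:2604.21521 (2026).

\bibitem{Joyce} D.~Joyce,
\emph{Special Lagrangian submanifolds with isolated conical singularities. V.
Survey and applications}, J. Differential Geom. \textbf{63} (2003), 279--347.

\bibitem{K1} N.~Kapouleas,
\emph{Complete constant mean curvature surfaces in Euclidean three-space},
Ann. of Math. (2) \textbf{131} (1990), 239--330.

\bibitem{K2} N.~Kapouleas,
\emph{Constant mean curvature surfaces constructed by fusing Wente tori},
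Invent. Math. \textbf{119} (1995), 443--518.

\bibitem{KKS} N.~Korevaar, R.~Kusner and B.~Solomon,
\emph{The structure of complete embedded surfaces with constant mean curvature},
J. Differential Geom. \textbf{30} (1989), 465--503.

\bibitem{MP} R.~Mazzeo and F.~Pacard,
\emph{Constant mean curvature surfaces with Delaunay ends},
Comm. Anal. Geom. \textbf{9} (2001), 169--237.

\bibitem{SYZ} A.~Strominger, S.-T.~Yau and E.~Zaslow,
\emph{Mirror symmetry is $T$-duality},
Nuclear Phys. B \textbf{479} (1996), 243--259.

\bibitem{Yau} S.-T.~Yau,
\emph{Submanifolds with constant mean curvature. I},
Amer. J. Math. \textbf{96} (1974), 346--366.

\end{thebibliography}

\end{document}
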